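\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tsw}{T_{\mathrm{sw}}}
\newcommand{\Tcb}{T_{\mathrm{cb}}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}

\title{\bf An Optimal Comparison of the Switch and Curveball Markov Chains for Binary Matrices with Fixed Marginals}
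\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The switch and Curveball Markov chains sample $m\times n$ binary matrices with fixed row and column sums. Carstens and Kleer showed that the relaxation time of the Curveball chain is $O(r_{\max}^2/n^2)$ times that of the switch chain, where $r_{\max}$ is the largest row sum. We improve this factor to the optimal $O(r_{\max}/n^2)$ for all marginals. In particular, the Curveball chain always relaxes faster by a factor of order at least $n$. The result allows one forbidden entry in each row and column, which covers simple directed graphs. For arbitrary forbidden entries we show that the quadratic bound cannot be improved. We also prove that performing $k$ trades in parallel always divides the relaxation time by a factor between $k/3$ and $k$.
\end{abstract}

\section{Introduction}
A common way to draw a nearly uniform binary $m\times n$ matrix with given row and column sums (marginals) is to start from one such matrix and modify it repeatedly at random. Two rules are widely used. The \emph{switch chain} of Kannan, Tetali and Vempala \cite{KTV} picks a uniform pair of rows and a uniform pair of columns. If they span one of the checkerboards
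$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
it substitutes the other one. The \emph{Curveball chain} \cite{Verhelst,Strona} picks only the pair of rows. It then performs a \emph{trade}: the two rows are redrawn uniformly, given all the other rows. Both chains can also be run with a set of \emph{forbidden entries}, which have to remain zero. Forbidding the diagonal gives simple directed graphs with prescribed degrees.

One trade can do the work of many switches, and the question is how much is gained by this. Let $\Tsw$ and $\Tcb$ be the relaxation times of the two chains, and let $r_{\max}$ be the largest row sum. Carstens and Kleer \cite{CK} proved that
\begin{equation}\label{eq:CK}
\frac{2}{n(n-1)}\,\Tsw\ \le\ \Tcb\ \le\ \min\left\{1,\frac{(2r_{\max}+1)^2}{2n(n-1)}\right\}\Tsw .
\end{equation}
As soon as one row has a positive fraction of ones, this guarantees a gain of at most a constant factor. Our main result replaces the quadratic dependence on $r_{\max}$ by a linear one.

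\begin{theorem}[Optimal relaxation time comparison]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge3$, let the marginals be arbitrary, and let each row and each column contain at most one forbidden entry. If the switch chain is irreducible and has at least two states, then
$$
\frac{4}{n(n-1)}\,\Tsw\ \le\ \Tcb\ \le\ \frac{C\,r_{\max}}{n(n-1)}\,\Tsw .
$$
\end{theorem}

Irreducibility is automatic when no entry is forbidden. The content of the theorem is the upper bound, which gives $\Tcb\le C\,\Tsw/(n-1)$ for all marginals. For every value of $r_{\max}$, the lower bound is attained and the upper bound is attained up to the value of $C$ (Example~\ref{ex:tight}). Some restriction on the forbidden entries is necessary: without one, the upper bound in \eqref{eq:CK} has the correct order (Theorem~\ref{thm:forbidden}).

We also address two questions from the conclusion of \cite{CK}. Corollary~\ref{cor:edge} improves the comparison with the edge-switch chain, and Theorem~\ref{thm:parallel} determines the gain from parallel trades up to a factor of three.

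\subsection{Related work}
The closest work is \cite{CK}. It shows that the switches on a pair of rows form Johnson graphs, and that the Curveball chain is the associated heat-bath chain in the sense of Dyer, Greenhill and Ullrich \cite{DGU}. We use the same decomposition. The bounds \eqref{eq:CK} follow by comparing Dirichlet forms on each Johnson graph, and we know of no later improvement to the order of the upper bound. As an inequality between Dirichlet forms it is already of the right order for $m=2$, so Theorem~\ref{thm:main} requires a different argument.

Fu, Qin and Wang \cite{FQW} recently proved the Kannan--Tetali--Vempala conjecture for binary matrices. They show that $\Tcb\le\binom m2$ when no entry is forbidden, and pass to the switch chain by a comparison in the direction of the \emph{lower} bound in \eqref{eq:CK}. The case of simple undirected graphs is treated in \cite{OpenAI}. These are worst-case bounds over all marginals, and they do not give an upper bound on $\Tcb/\Tsw$ beyond \eqref{eq:CK}. Sharp estimates for the switch chain on sparse regular instances are due to Tikhomirov and Youssef \cite{TY}. Parallel trades were proposed in \cite{CBS} and studied experimentally in \cite{CHM}.

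Our proof combines three known techniques. The first is to expand the square of a generator and use that commuting moves contribute non-negative terms. This is the Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}; see also Caputo \cite{Caputo}, whose argument gives the reduction to three rows in \cite{FQW}. We need a version with state-dependent weights, and we use it to bound second differences. The other two are comparison by paths \cite{DSC} and negative correlation from stable polynomials \cite{BBL}.

\section{General framework}
Let $\Omega$ be a finite set with the uniform distribution, and put $\langle f,g\rangle=\E[fg]$ and $\|f\|^2=\langle f,f\rangle$. The letter $C$ denotes absolute constants whose value may change from line to line. If $L$ is a symmetric positive semidefinite matrix whose kernel consists of the constants, then $\gap(L)$ denotes its smallest positive eigenvalue. Thus
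\begin{equation}\label{eq:gap}
\gap(L)\Var(g)\ \le\ \langle g,Lg\rangle\ \le\ \|Lg\|^2/\gap(L).
\end{equation}

Suppose that $L=\sum_a\rho(a)L_a$, with weights $\rho(a)>0$ and each $L_a$ symmetric and positive semidefinite. Let $\Pi_a$ be the orthogonal projection onto the range of $L_a$. We call $H=\sum_a\rho(a)\Pi_a$ the \emph{heat-bath variant} of $L$. When $L_a$ is the Laplacian of a graph on $\Omega$, the matrix $I-\Pi_a$ resamples the state uniformly in its connected component. The following criterion is a form of Thomson's principle.

\begin{theorem}\label{thm:dual}
If $\sum_a\rho(a)\|L_ag\|^2\le\alpha\|Lg\|^2$ for all $g$, then $\gap(H)\ge1/\alpha$.
\end{theorem}
\begin{proof}
Every $f$ of mean zero can be written as $f=Lg$. By Cauchy--Schwarz,
$$
\|f\|^2=\sum_a\rho(a)\langle\Pi_af,L_ag\rangle\le\langle f,Hf\rangle^{1/2}\,\alpha^{1/2}\|f\|. \qedhere
$$
\end{proof}

\subsection{Markov chain definitions}
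The \emph{relaxation time} of an irreducible symmetric transition matrix $P$ is $(1-\lambda_*)^{-1}$, where $\lambda_*$ is the largest absolute value of an eigenvalue on the functions of mean zero. It is at least $1/\gap(I-P)$, with equality if $P$ has no negative eigenvalue. The latter holds for heat-bath chains, which are averages of projections \cite{DGU}, and for the switch chain when $n\ge3$ \cite{CK}. We write $X\preceq Y$ if $Y-X$ is positive semidefinite.

\subsection{Johnson graphs}\label{sec:johnson}
The Johnson graph $J(p,u)$, with $0<u<p$, has the $u$-subsets of a $p$-set as vertices. Two subsets are adjacent when they differ by the exchange of one element. The Laplacian eigenvalues are $x(p+1-x)$ for $x=0,\dots,\min\{u,p-u\}$; see \cite{BH}. So the gap is $p$, whereas the largest eigenvalue can have order $p^2$. The largest eigenvalue is the source of the quadratic factor in \eqref{eq:CK}.

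\section{Binary matrices and the switch chain}
Let $\Omega$ be the set of binary matrices with row sums $r_1,\dots,r_m$, column sums $c_1,\dots,c_n$ and forbidden set $\cF$. Write $r=r_{\max}$. We assume that $|\Omega|\ge2$ and that switches connect $\Omega$. A forbidden entry is displayed as $*$, and from now on the word \emph{zero} refers to allowed entries only.

A \emph{square} is a set $s=\{i,j\}\times\{a,b\}$ of four allowed entries. It is \emph{active} at $A\in\Omega$ if $A$ has a checkerboard on it. The involution $\tau_s$ of $\Omega$ switches $s$ if it is active and does nothing otherwise. We often use that \emph{an entry lies in at most $r$ active squares with a given second row}. Indeed, the second column must have a one in a prescribed row.

Let $\cS_e$ be the set of squares on the pair of rows $e$, and define
$$
\nabla_sg=g-g\circ\tau_s,\qquad L_e=\sum_{s\in\cS_e}\nabla_s,\qquad L=\sum_eL_e,\qquad H=\sum_e\Pi_e .
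$$
Then $\langle g,Lg\rangle=\frac12\sum_s\|\nabla_sg\|^2$. We write $s\perp s'$ if $s$ and $s'$ have no common entry, in which case $\tau_s$ and $\tau_{s'}$ commute. If in addition $F\circ\tau_s=-F$ and $F'\circ\tau_{s'}=-F'$, then
\begin{equation}\label{eq:commute}
\langle F,F'\rangle=\tfrac14\langle\nabla_sF,\nabla_{s'}F'\rangle=\tfrac14\langle\nabla_{s'}F,\nabla_sF'\rangle .
\end{equation}

The matrices that agree with $A$ outside the rows of $e$ form its \emph{binomial neighborhood} for $e$. Let $J=J(A,e)$ be the set of columns in which these two rows have a zero and a one. As observed in \cite{CK}, on each binomial neighborhood with more than one element, $L_e$ is the Laplacian of a Johnson graph with ground set $J$. The two chains have transition matrices $I-L/(\binom m2\binom n2)$ and $I-H/\binom m2$. With $\lambda=\gap(L)$ and $\mu=\gap(H)$ we therefore have, for $n\ge3$,
\begin{equation}\label{eq:times}
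\Tsw=\binom m2\binom n2\frac1\lambda,\qquad \Tcb=\binom m2\frac1\mu .
\end{equation}
Theorem~\ref{thm:main} is thus the statement $2\mu\le\lambda\le Cr\mu$.

Until the end of Section~\ref{sec:edge} we assume that each row and column contains at most one forbidden entry. Given $A$ and $e$, let $J_0$ (respectively $J_1$) be the set of columns whose allowed entries in the rows of $e$ are all zero (respectively one). The sets $J_0,J,J_1$ partition the columns. Let $p_e$ be the Hamming distance between the two rows of $e$, read as words over $\{0,1,*\}$. If $|J|\ge2$, then
\begin{equation}\label{eq:p}
|J|\le p_e\le|J|+2\le2|J|\le4r .
\end{equation}
Similarly, $q_{ab}$ is the Hamming distance between columns $a$ and $b$, and $q_s=q_{ab}$ for a square $s$ on these columns.

\begin{definition}[Slack]
For a row $k\notin e$, let $t_{e,k}$ be the smaller of two numbers: the number of ones of row $k$ in $J_0\cup J$, and the number of zeros of row $k$ in $J_1\cup J$. The \emph{slack} of $e$ at $A$ is $t_e=\sum_{k\notin e}t_{e,k}$. We set
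$$
K=\min\,(1+t_e/p_e),
$$
where the minimum is over all $A\in\Omega$ and all $e$ with $|J|\ge2$.
\end{definition}

Note that $J_0,J,J_1,p_e$ and $t_{e,k}$ are constant on each binomial neighborhood for $e$. The slack measures how much the other rows can interfere with the pair $e$. We show that small slack, even at a single matrix, makes the switch chain slow, whereas large slack gives the hypothesis of Theorem~\ref{thm:dual}.

\begin{proposition}\label{prop:slack}
If no allowed entry is constant on $\Omega$, then $\lambda\le CrK$.
\end{proposition}

\begin{proposition}\label{prop:moment}
For every $g$,
$$
\sum_e\|L_eg\|^2\le C\left(\frac1K\|Lg\|^2+r\langle g,Lg\rangle\right).
$$
\end{proposition}

\subsection{Small slack}
In this section we prove Proposition~\ref{prop:slack}, so we assume that no allowed entry is constant. Put $\Lambda=\lambda/r$.

\begin{lemma}\label{lem:neg}
Two distinct allowed entries in the same row or column have non-positive covariance.
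\end{lemma}
\begin{proof}
A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We use the following standard facts; see \cite{BBL}. Elementary symmetric polynomials $\mathrm e_d$ are stable. Products, partial derivatives and setting a variable to zero preserve stability, unless the result is identically zero. A stable multi-affine polynomial $f$ satisfies $f\,\partial_k\partial_lf\le\partial_kf\,\partial_lf$ at all real points.

Fix a column $a$. The polynomial
$$
\prod_{k:(k,a)\notin\cF}(x_k+z_k)\ \prod_{b\ne a}\mathrm e_{c_b}\big(x_k:(k,b)\notin\cF\big)
$$
is stable. Hence so is its coefficient of $x_1^{r_1}\cdots x_m^{r_m}$, which is $f(z)=\sum_{A\in\Omega}\prod_{k:A(k,a)=0}z_k$. The inequality at $z=(1,\dots,1)$ is the claim for columns. For rows, transpose.
\end{proof}

Our test functions depend on one column $a$. Write $X_k=A(k,a)$, where $k$ ranges over the rows allowed in this column. For every set $S$ of such rows,
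\begin{equation}\label{eq:test}
\Lambda\Var\Big(\sum_{k\in S}X_k\Big)\le\sum_{k\in S,\ l\notin S}\min\{\PP(X_k>X_l),\PP(X_k<X_l)\}.
\end{equation}
To see this, apply \eqref{eq:gap} to $g=\sum_{k\in S}X_k$. The pair $k\in S$, $l\notin S$ contributes to $\langle g,Lg\rangle$ half the expected number of active squares containing $(k,a)$ and $(l,a)$. There are never more than $r$ such squares. Since switches are involutions, the events $X_k>X_l$ and $X_k<X_l$ each account for half of the expectation. This proves \eqref{eq:test}.

For $S=\{k\}$ the right side of \eqref{eq:test} is at most $c_a\PP(X_k=0)$. Hence
\begin{equation}\label{eq:entry}
\E X_k\le c_a/\Lambda .
\end{equation}

Call a column \emph{two-sided} if it has an allowed entry of mean greater than $1/2$ and an allowed entry of mean at most $1/2$.

\begin{lemma}\label{lem:twosided}
If column $a$ is two-sided, then $\Lambda\le C(1+\E q_{ab})$ for every column $b\neq a$.
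\end{lemma}
\begin{proof}
Put $\bar q=\E q_{ab}$. We may assume that $\Lambda\ge2000(1+\bar q)$. Let $S$ be the set of rows with $\E X_k>1/2$, and $S'$ the set of the other rows allowed in column $a$. The \emph{usual value} of a row is $1$ on $S$ and $0$ on $S'$. Let $\xi_k$ and $\eta_k$ indicate that $A(k,a)$ and $A(k,b)$, respectively, differ from the usual value. In particular $\eta_k=1$ if $(k,b)$ is forbidden. Define
$$
v_k=\E\xi_k\in(0,\tfrac12],\qquad Z=\sum_{k\in S}\xi_k,\qquad Z'=\sum_{k\in S'}\xi_k,\qquad h=\E Z,\qquad h'=\E Z'.
$$
The column sum is fixed, so $Z'-Z=h'-h$. The roles of $S$ and $S'$ are symmetric in what follows, so we assume $h\le h'$.

By Lemma~\ref{lem:neg}, $\E[\xi_k\eta_k]\le v_k\E\eta_k$. It follows that
$$
\PP(\xi_k\ne\eta_k)\ge v_k(1-\E\eta_k)+(1-v_k)\E\eta_k\ge\max\{v_k,\tfrac12\E\eta_k\}.
$$
Summing over $k$ gives $h+h'\le\bar q$ and $\sum_k\E\eta_k\le2\bar q$. Moreover, \eqref{eq:test} gives $\Lambda\Var Z\le\E[ZZ']=hh'+\Var Z$, that is,
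\begin{equation}\label{eq:hh}
(\Lambda-1)\Var Z\le hh'.
\end{equation}
If $h\le1/2$, then $\Var Z\ge h-h^2\ge h/2$ because $Z$ is an integer, and so $\Lambda\le1+2\bar q$. Suppose from now on that $h>1/2$.

We first show that each $v_k$ is small. Applying \eqref{eq:test} to a single row $k\in S$ and using Lemma~\ref{lem:neg}, we find
$$
\Lambda v_k/2\le h+\E[\xi_kZ']=h+v_kh'+\Cov(\xi_k,Z)\le h+v_k(h'+1).
$$
Thus $v_k\le4h/\Lambda$ on $S$, and in the same way $v_k\le4h'/\Lambda$ on $S'$. Let $Y$ and $Y'$ be the sums of $\xi_k(1-\eta_k)$ over $S$ and over $S'$. Then $\E(Z-Y)\le8h\bar q/\Lambda$ and $\E(Z'-Y')\le8h'\bar q/\Lambda$. By Markov's inequality, each of the events
$$
Z-Y>h/4,\qquad Z'-Y'>h'/4,\qquad q_{ab}>48\bar q
$$
has probability at most $1/48$. On the other hand, $\E Z^2\le h^2+h\le3h^2$ by Lemma~\ref{lem:neg}, so the Paley--Zygmund inequality gives $\PP(Z\ge h/2)\ge1/12$. On this event also $Z'\ge h'/2$. Hence, with probability at least $1/48$, we have both $YY'\ge hh'/16$ and $q_{ab}\le48\bar q$.

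Now condition on all columns other than $a$ and $b$. This fixes the $q\le q_{ab}$ rows that have a zero and a one in these two columns. Among them, the rows with the one in column $a$ form a uniform subset of a fixed size $u$. Suppose that $x$ of the $q$ rows lie in $S$. For $q\ge2$, the hypergeometric variance formula gives
$$
\Var(Z\mid\cdot\,)=\frac{x(q-x)u(q-u)}{q^2(q-1)}=\frac{\E[YY'\mid\cdot\,]}{q},
$$
and for $q\le1$ we have $YY'=0$. Therefore $\Var Z\ge hh'/(C\bar q)$, and \eqref{eq:hh} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slack}]
Choose $A_0$ and $e$ attaining the minimum in the definition of $K$. Keep $J_0,J,J_1$ and $t=t_e$ fixed at their values for $A_0$, and put $M=|J|$. By \eqref{eq:p} it suffices to prove $\Lambda\le C(1+t/M)$.

Let $U$ be the set of rows $k\notin e$ for which $t_{e,k}$ equals the number of zeros of row $k$ in $J_1\cup J$ at $A_0$. Let $W$ be the set of the remaining rows outside $e$. For any set $S$ of rows and $B$ of columns, the number of zeros in $S\times B$ plus the number of ones in $S^c\times B^c$ equals
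$$
|(S\times B)\setminus\cF|-\sum_{k\in S}r_k+\sum_{b\notin B}c_b ,
$$
so it is constant on $\Omega$. Evaluating at $A_0$, we see that \emph{every} matrix in $\Omega$ satisfies
\begin{equation}\label{eq:invariant}
\begin{split}
\#\{\text{zeros in }U\times(J_1\cup J)\}+\#\{\text{ones in }(W\cup e)\times J_0\}&\le t,\\
\#\{\text{zeros in }(U\cup e)\times J_1\}+\#\{\text{ones in }W\times(J_0\cup J)\}&\le t.
\end{split}
\end{equation}
For $a\in J$, let $\delta_a$ be the expected number of zeros in $U\times\{a\}$ and ones in $W\times\{a\}$. These numbers sum to at most $2t$, so there are distinct $a,b\in J$ with $\delta_a+\delta_b\le4t/M$. Allowing for the two rows of $e$ and for two forbidden entries, we get $\E q_{ab}\le4+4t/M$. If $a$ is two-sided, Lemma~\ref{lem:twosided} applies and we are done.

Suppose next that all allowed entries of column $a$ have mean at most $1/2$. Then $|U|\le1+2\delta_a\le1+8t/M$, so we may assume that $\Lambda\ge2(|U|+2)$. Let $\Sigma=\sum_{d\notin J_1}c_d$. By \eqref{eq:entry}, each row has on average at most $\Sigma/\Lambda$ ones outside $J_1$. With \eqref{eq:invariant} this gives
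$$
\Sigma\le(|U|+2)\Sigma/\Lambda+t,
$$
and so $\Sigma\le2t$. At $A_0$, one of the rows of $e$ has no zero in $J_1$ and at least $M/2$ ones in $J$. That row has at least $M/2$ ones outside $J_1$ in every matrix. Hence $M/2\le\Sigma/\Lambda\le2t/\Lambda$, which gives $\Lambda\le4t/M$.

In the remaining case all allowed entries of column $a$ have mean greater than $1/2$. Since \eqref{eq:test} and \eqref{eq:invariant} are symmetric in zeros and ones, the same argument applies with zeros and ones, $U$ and $W$, and $J_0$ and $J_1$ exchanged.
\end{proof}

\subsection{Rerouting switches through a third row}
We turn to Proposition~\ref{prop:moment}. The first step is to simulate switches on $e=\{i,j\}$ by switches that involve another row.

Fix a row $k\notin e$, a set $B$ of columns that may not be used, and a function $G$ on $\Omega$. Counting only columns outside $B$, let $x_0$ be the number of ones of row $k$ in $J_0$, and $x_1$ the number of its zeros in $J_1$. Likewise let $M_0$ and $M_1$ be the numbers of its zeros and ones in $J\setminus B$. Put
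$$
t^B_{e,k}=\min\{x_0+M_1,\ x_1+M_0\},
$$
so that $t^\emptyset_{e,k}=t_{e,k}$. Let $\Gamma_{00}$ be the sum of $(\nabla_sG)^2$ over the squares $s\in\cS_e$ that avoid $B$ and in whose columns row $k$ has two zeros. Define $\Gamma_{01}$ and $\Gamma_{11}$ in the same way, for a zero and a one and for two ones. All these quantities are functions on $\Omega$. Terms with $p_e=0$ below are read as zero.

\begin{lemma}\label{lem:route}
Let $R$ be the sum of $\|\nabla_sG\|^2$ over the squares $s\in\cS_{\{i,k\}}\cup\cS_{\{j,k\}}$ that avoid $B$. Then
$$
\E\left[\Gamma_{01}+\frac{x_0}{p_e}\Gamma_{00}+\frac{t^B_{e,k}}{p_e}\big(\Gamma_{00}+\Gamma_{01}+\Gamma_{11}\big)\right]\le CR .
$$
\end{lemma}
\begin{proof}
We join $A$ to $\tau_sA$ by weighted paths of at most four switches, all of which occur in $R$. Along any such path, $(\nabla_sG(A))^2$ is at most four times the sum of the squared increments of $G$. So it suffices that the paths for $(A,s)$ have total weight at least the desired coefficient, and that the paths through any one transition have bounded total weight.

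We display rows $i,j,k$ in this order, after exchanging the names of $i$ and $j$ if necessary. The first two columns are those of $s$, suitably ordered. A transition can play only a bounded number of roles in each display, and we count the paths for each role separately.

\emph{Step 1: $\E\Gamma_{01}\le CR$.} Give weight one to the path
$$
\sm{1&0\\0&1\\0&1}\to\sm{0&1\\0&1\\1&0}\to\sm{0&1\\1&0\\0&1}.
$$
Either transition determines the path.

\emph{Step 2: $\E[(x_0\Gamma_{00}+x_1\Gamma_{11})/p_e]\le CR$.} For a square counted in $\Gamma_{00}$, take any of the $x_0$ columns of $J_0\setminus B$ in which row $k$ has a one. Name the rows of $e$ so that this column is allowed in row $i$. Give weight $1/p_e(A)$ to the path
\begin{equation}\label{eq:cycle}
\sm{1&0&0\\0&1&\circ\\0&0&1}\to\sm{0&0&1\\0&1&\circ\\1&0&0}\to\sm{0&0&1\\1&0&\circ\\0&1&0}\to\sm{0&1&0\\1&0&\circ\\0&0&1},
\end{equation}
where $\circ\in\{0,*\}$. In each transition, rows $i$ and $j$ differ in the displayed column that is not used. So a transition out of a matrix $A'$ lies on at most $p_e(A')$ paths. Each has weight at most $1/p_e(A')$, since $p_e$ never exceeds its initial value along \eqref{eq:cycle}. For $\Gamma_{11}$, exchange zeros and ones.

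\emph{Step 3: $\E[\min\{x_0,x_1\}\Gamma_{01}/p_e]\le CR$.} By Step 1 we need only consider matrices with $\min\{x_0,x_1\}\ge2p_e\ge4$. Take one column counted by $x_0$ and one counted by $x_1$, both without a forbidden entry in the rows of $e$. There are at least $x_0x_1/4$ choices. Give weight $4/(p_e\max\{x_0,x_1\})$ to the path
$$
\sm{1&0&0&1\\0&1&0&1\\0&1&1&0}\to\sm{1&0&0&1\\0&1&1&0\\0&1&0&1}\to\sm{0&1&0&1\\0&1&1&0\\1&0&0&1}\to\sm{0&1&0&1\\1&1&0&0\\0&0&1&1}\to\sm{0&1&0&1\\1&0&0&1\\0&1&1&0}.
$$
The values of $p_e,x_0,x_1$ agree at all these matrices except the second, so each transition determines the weight. Counting the choices for the two unused columns, the four transitions lie on at most $p_e^2$, $p_e^2$, $p_ex_1$ and $p_ex_0$ paths. In each case the total weight is at most $4$.

\emph{Step 4: $\E[(M_1\Gamma_{00}+M_0\Gamma_{11})/p_e]\le CR$.} Work on one binomial neighborhood for $e$, with its uniform distribution. For $a,b\in J$, the square $e\times\{a,b\}$ acts as the transposition $(ab)$ of the two columns within the rows of $e$. We write $\nabla_{ab}$ for its operator. The identity $(ab)=(ad)(bd)(ad)$ gives
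$$
\|\nabla_{ab}G\|\le2\|\nabla_{ad}G\|+\|\nabla_{bd}G\|.
$$
Square this, and sum over $a,b,d\in J\setminus B$ such that row $k$ has zeros in $a,b$ and a one in $d$. We obtain $M_1\E\Gamma_{00}\le CM_0\E\Gamma_{01}\le Cp_e\E\Gamma_{01}$ on the neighborhood. The bound for $M_0\E\Gamma_{11}$ is symmetric. Now average over neighborhoods and use Step 1.

The lemma follows, because $t^B_{e,k}$ is at most each of $x_0+M_1$, $x_1+M_0$ and $\min\{x_0,x_1\}+p_e$.
\end{proof}

\subsection{Second differences}
Let $\theta$ be the largest real number $x\ge0$ with $\sum_b\min\{c_b,x\}\ge4rx$. Call column $b$ \emph{light} if $c_b\le\theta$. By maximality,
\begin{equation}\label{eq:theta}
\sum_b\min\{c_b,\theta\}=4r\theta ,
\end{equation}
and fewer than $4r$ columns are not light. Give each square the weight
$$
w_s(A)=K+q_s(A)+\theta\cdot\mathbf 1\{s\text{ has a light column}\}.
$$
This weight is invariant under $\tau_s$, and it depends on $s$ only through its columns.

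\begin{lemma}\label{lem:weights}
For every $A$ and every entry $(i,a)$, the sum of $1/w_s(A)$ over the active squares containing $(i,a)$ is at most $8r$.
\end{lemma}
\begin{proof}
At most $q_{ab}$ of these squares have second column $b$, so each $b$ contributes at most $1$. If $A(i,a)=0$, only the at most $r$ columns with $A(i,b)=1$ contribute. If $A(i,a)=1$, the columns that are not light contribute at most $4r$. A light column $b$ lies in at most $c_b$ of the squares, each of weight at least $\theta$. By \eqref{eq:theta}, the light columns contribute at most $4r$ as well. (If $\theta=0$, they contribute nothing.)
\end{proof}

Fix $g$, and define
$$
G_s=w_s^{-1/2}\,\nabla_sg,\qquad D_1=\sum_s\|\nabla_sg\|^2=2\langle g,Lg\rangle,\qquad D_2=\sum_{s\perp s'}\|\nabla_{s'}G_s\|^2 .
$$
Sums over pairs of squares are over ordered pairs. Proposition~\ref{prop:moment} is the combination of the next two lemmas.

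\begin{lemma}\label{lem:first}
We have $\sum_e\|L_eg\|^2\le C(D_2+rD_1)$.
\end{lemma}
\begin{proof}
An active square of $\cS_e$ meets at most $2r$ active squares of $\cS_e$. Expanding $\|L_eg\|^2$ and using \eqref{eq:commute}, we get
\begin{equation}\label{eq:expand}
\sum_e\|L_eg\|^2\le2rD_1+\frac14\sum_e\sum_{\substack{s,s'\in\cS_e\\ s\perp s'}}\E(\nabla_{s'}\nabla_sg)^2 .
\end{equation}
The function $\nabla_{s'}\nabla_sg$ vanishes unless both squares are active. So, at a given matrix, we only consider squares with both columns in $J$.

Fix $s\in\cS_e$, and let $B$ be its pair of columns. Put $t(s)=\sum_{k\notin e}t^B_{e,k}$. Let $t(s,s')$ be the same sum without the rows $k$ that have a forbidden entry in a column of $s'$. Let $y_{s'}$ be the number of ones that lie in a column of $J_0$ and in a row with two zeros in the columns of $s'$. Applying Lemma~\ref{lem:route} to $G_s$ and summing over $k$ gives
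\begin{equation}\label{eq:routed}
\sum_{\substack{s'\in\cS_e\\ s'\perp s}}\E\left[\Big(q_{s'}+\frac{y_{s'}+t(s,s')}{p_e}\Big)(\nabla_{s'}G_s)^2\right]\le C\sum_{s''\perp s}\|\nabla_{s''}G_s\|^2 .
\end{equation}
Here the terms $\Gamma_{01}$ supply the coefficient $q_{s'}$ up to an additive error of at most $4$. That error is covered by the term $s''=s'$ on the right.

Suppose that $s'$ has a light column. Then all but at most $\theta+q_{s'}$ rows have two zeros in its columns. At most $2r$ columns lie outside $J_0$, so by \eqref{eq:theta} the columns of $J_0$ contain at least $2r\theta$ ones. Thus $y_{s'}\ge2r\theta-r(\theta+q_{s'})$, and \eqref{eq:p} gives $\theta\le q_{s'}+4y_{s'}/p_e$.

Call $(s,s')$ \emph{good} at $A$ if $t(s,s')\ge t_e/4$, and \emph{bad} otherwise. For a good pair, $K\le1+4t(s,s')/p_e$. Since $q_{s'}\ge2$ when $s'$ is active, the coefficient in \eqref{eq:routed} is then at least $w_{s'}/C$. Also $(\nabla_{s'}G_s)^2=(\nabla_{s'}\nabla_sg)^2/w_s$, because $s'$ avoids the columns of $s$. Sum \eqref{eq:routed} over $s$ and use $w_{s'}/w_s+w_s/w_{s'}\ge2$. This shows that the pairs which are good in both orders contribute at most $CD_2$ to \eqref{eq:expand}.

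By symmetry, it remains to bound the contribution of the bad pairs. A bad pair satisfies
$$
\text{(a)}\quad t(s)<t_e/2\qquad\text{or}\qquad\text{(b)}\quad t(s,s')<t(s)/2 .
$$

At most $4|J|\le8r$ squares $s$ satisfy (a). This is clear if $|J|\le8$. If $|J|\ge9$, we claim that $t(s_1)+t(s_2)\ge t_e$ whenever $s_1\perp s_2$. The squares satisfying (a) then intersect pairwise, which gives the bound. To prove the claim, write $t_{e,k}=\min\{\alpha,\beta\}$, where $\alpha$ and $\beta$ are the two counts in its definition. Note that $\alpha+\beta\ge|J|-1\ge8$. Let $\alpha_l,\beta_l$ be the counts without the columns of $s_l$. Then $\alpha_1+\alpha_2\ge\alpha$ and $\beta_1+\beta_2\ge\beta$, while $\alpha_1+\beta_2$ and $\alpha_2+\beta_1$ are at least $\alpha+\beta-4\ge\min\{\alpha,\beta\}$. Summing over $k$ proves the claim.

In case (b), a column of $s'$ has its forbidden entry in a row $k$ with $t^B_{e,k}>t(s)/4$. For a given $s$ there are at most three such rows. Hence there are at most three such columns, and at most $3|J|\le6r$ such squares $s'$.

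Both conditions are constant on binomial neighborhoods for $e$. On each neighborhood, the mean of $(\nabla_{s'}\nabla_sg)^2$ is at most four times that of $(\nabla_{s'}g)^2$, and at most four times that of $(\nabla_sg)^2$. Using the first bound for (a) and the second for (b), the bad pairs contribute at most $CrD_1$.
\end{proof}

\begin{lemma}\label{lem:bochner}
We have $D_2\le C\big(K^{-1}\|Lg\|^2+rD_1\big)$.
\end{lemma}
\begin{proof}
Put $F_s=\nabla_sg/w_s$ and $F=\sum_sF_s$. Note that $F_s\circ\tau_s=-F_s$. We will prove
\begin{equation}\label{eq:two}
\langle F,Lg\rangle\ge\tfrac18D_2-22rD_1,\qquad K\|F\|^2\le\tfrac12D_2+36rD_1 .
\end{equation}
The lemma then follows from $\langle F,Lg\rangle\le\frac2K\|Lg\|^2+\frac K8\|F\|^2$. We expand both expressions in \eqref{eq:two} over pairs $(s,s')$ of squares.

\emph{Intersecting pairs.} Only pairs of active squares contribute. By Lemma~\ref{lem:weights}, the sum of $1/w_s$ over the active squares meeting a given square is at most $32r$. Since all weights are at least $K$, the intersecting pairs contribute at most $32rD_1$ to $K\|F\|^2$.

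In $\langle F,Lg\rangle$, a triple $(A,s,s')$ gives the term $\nabla_sg(A)\nabla_{s'}g(A)/w_s(A)$. Consider first the triples for which both rows of $s'$ are among the $q_s$ rows where the columns of $s$ differ. For given $A$ and $s$ there are at most $4rq_s\le4rw_s$ such $s'$. By the inequality $|xy|\le(x^2+y^2)/2$, these triples contribute at least $-\frac12(4r+32r)D_1=-18rD_1$.

In every other triple, $s'$ has a row $k$ with equal entries in the two columns of $s$. Up to exchanging zeros and ones, $s$ and $s'$ then span the first matrix of \eqref{eq:cycle}, now with $\circ$ arbitrary, and $s'$ is the first switch of that path. The switch $s$ closes the path to a four-cycle $A_1A_2A_3A_4$. At each $A_l$, one edge of the cycle uses the columns of $s$ and the other does not. These two edges form a triple of the present kind, which generates the same cycle. So these triples are partitioned into groups of four. The distance between the columns of $s$ is constant on the cycle. Hence the four terms have the same weight $w_s$, and their sum is
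$$
\frac1{w_s}\sum_{l\in\mathbb Z_4}\big(g(A_l)-g(A_{l-1})\big)\big(g(A_l)-g(A_{l+1})\big)=\frac1{w_s}\Big(\sum_{l\in\mathbb Z_4}(-1)^lg(A_l)\Big)^2\ge0 .
$$

\emph{Disjoint pairs.} By \eqref{eq:commute}, these contribute $\frac14\sum_{s\perp s'}\langle\nabla_{s'}F_s,\nabla_{s'}\nabla_sg\rangle$ to $\langle F,Lg\rangle$, and at most $\frac14\sum_{s\perp s'}\|\nabla_{s'}F_s\|^2$ to $\|F\|^2$.

Consider two matrices $A$ and $A'=\tau_{s'}A$ at which $s$ and $s'$ are active, named so that $q_s(A)\ge q_s(A')$. Write $x=G_s(A)$, $x'=G_s(A')$ and $1+\epsilon=\sqrt{w_s(A)/w_s(A')}$. The two weights differ by at most $2$, so
$$
0\le\epsilon\le1/w_s(A')\le2/q_s(A)\le1 .
$$
Using $|xx'|\le\frac32x^2+\frac12(x-x')^2$, we find that at both $A$ and $A'$,
\begin{align*}
\nabla_{s'}F_s\cdot\nabla_{s'}\nabla_sg&=(x-x')^2-\frac{\epsilon^2}{1+\epsilon}\,xx'\ \ge\ \tfrac12(x-x')^2-2\epsilon^2x^2,\\
K(\nabla_{s'}F_s)^2&\le\Big(\frac{x}{1+\epsilon}-x'\Big)^2\ \le\ 2(x-x')^2+2\epsilon^2x^2 .
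\end{align*}
The terms $(x-x')^2$ add up to $D_2$. We have $\epsilon>0$ only if $s'$ lowers $q_s$ at $A$. For this, $s'$ must use a column of $s$, and both of its rows must be counted in $q_s(A)$. There are at most $rq_s(A)^2$ such active squares, so $\sum_{s'}\epsilon^2\le4r$ for given $A$ and $s$. Each pair $\{A,A'\}$ is counted twice, so the terms $\epsilon^2x^2$ add up to at most $8r\sum_s\|G_s\|^2\le8rD_1$.

Thus the disjoint pairs contribute at least $\frac18D_2-4rD_1$ to $\langle F,Lg\rangle$, and at most $\frac12D_2+4rD_1$ to $K\|F\|^2$. This proves \eqref{eq:two}.
\end{proof}

\subsection{KTV-switch chain}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:times} we must show $2\mu\le\lambda\le Cr\mu$. Every Johnson graph has gap at least $2$. Hence $2\Pi_e\preceq L_e$, which gives the first inequality.

For the second, suppose first that no allowed entry is constant. Proposition~\ref{prop:moment}, \eqref{eq:gap} and Proposition~\ref{prop:slack} give
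$$
\sum_e\|L_eg\|^2\le C\Big(\frac1K+\frac r\lambda\Big)\|Lg\|^2\le\frac{Cr}\lambda\|Lg\|^2 .
$$
Theorem~\ref{thm:dual} now yields $\lambda\le Cr\mu$. This argument does not use $n\ge3$.

In general, fix $A\in\Omega$ and form a directed graph on the rows and columns. It has an arc $i\to a$ for every one $(i,a)$, and an arc $a\to i$ for every zero $(i,a)$. The matrices of $\Omega$ are exactly those obtained from $A$ by flipping a union of arc-disjoint directed cycles. So an allowed entry is non-constant if and only if its row and column lie in the same strongly connected component. It follows that $\Omega$ is a product of instances, one for each non-trivial component. Each factor has no constant allowed entry and has row sums at most $r$.

Every active square lies within one component. Thus $L$ and $H$ are the sums of the corresponding operators of the factors, and $\lambda$ and $\mu$ are the minima of the gaps of the factors. Applying the first case to a factor that attains $\mu$ completes the proof.
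\end{proof}

\begin{example}\label{ex:tight}
Let $m\ge2$, let all row sums be $r$, and let all $n=mr$ column sums be $1$. Then $L$ is the sum of $I-\tau$ over all transpositions $\tau$ of columns. The Laplacian of the transposition graph of $S_n$ has gap $n$ \cite{DS}, so $\lambda\ge n$. The function $g(A)=A(1,1)$ has variance $(m-1)/m^2$ and satisfies $\langle g,Hg\rangle=(m-1)/(2m)$, so $\mu\le m/2$. Hence $\lambda\ge2r\mu$, that is,
$$
\Tcb\ge\frac{4r}{n(n-1)}\,\Tsw .
$$
For $r=1$ we have $L_e=2\Pi_e$, so the lower bound of Theorem~\ref{thm:main} is an equality. Adding columns of zeros or of ones does not change $L$ and $H$. This extends the first example to all $n\ge mr$, and the second to all values of $r_{\max}$.
\end{example}

\subsection{Edge-switch chain}\label{sec:edge}
Let $\rho=\sum_ir_i$. The edge-switch chain picks a uniform pair among the $\rho$ ones, and switches if they span an active square. Its transition matrix is $I-L/\binom\rho2$, so its relaxation time satisfies $T_{\mathrm{edge}}\ge\binom\rho2/\lambda$. The bound $\lambda\le Cr\mu$ therefore gives the following.

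\begin{corollary}\label{cor:edge}
Under the assumptions of Theorem~\ref{thm:main},
$$
\Tcb\le C\,r_{\max}\binom m2\binom\rho2^{-1}T_{\mathrm{edge}} .
$$
In particular, if all row sums equal $d$, then $\Tcb\le(C/d)\,T_{\mathrm{edge}}$.
\end{corollary}

For square matrices with all row and column sums equal to $d$, the factor obtained in \cite{CK} is $(1+1/(2d))^2$.

\subsection{Arbitrary forbidden entries}
The bounds \eqref{eq:CK} hold for every $\cF$. In that generality the quadratic factor is needed.

\begin{theorem}\label{thm:forbidden}
For every $r\ge1$ and $n\ge2r+7$ there are marginals with $r_{\max}=r$, and a set $\cF$, for which the switch chain is irreducible and
$$
\Tcb\ge\frac{r^2}{5n(n-1)}\,\Tsw .
$$
\end{theorem}

The idea is to build a parity that only one pair of rows can change, and to make everything else relax quickly.

\begin{proof}
By adding zero columns we may assume $n=2r+7$. By \eqref{eq:times} it suffices to achieve $\mu\le1$ and $\langle f,Lf\rangle\ge(r^2/10)\Var f$ for all $f$. The latter also gives irreducibility.

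\emph{Construction.} One column $o$ is the \emph{hub}. The others are \emph{ports}, named $0,\dots,5$ (read modulo $6$), $a_1,\dots,a_r$ and $b_1,\dots,b_r$. Let $\mathcal G$ be the graph on the ports with edges $\{x,x+1\}$ for $x\in\mathbb Z_6$, and $\{0,a_l\}$ and $\{3,b_l\}$ for $1\le l\le r$. The rows are as follows.
\begin{center}
\begin{tabular}{lll}
rows & row sum & allowed columns\\ \hline
$2N_1$ \emph{spokes} for each port $x$ & $1$ & $o,\,x$\\
$N_2$ \emph{carriers} for each edge $\{x,y\}$ of $\mathcal G$ & $1$ & $o,\,x,\,y$\\
$N_3$ \emph{spin rows} of each class $\alpha=0,1,2$ & $1$ & $\alpha,\,\alpha+1,\,\alpha+3,\,\alpha+4$\\
one row $i$ & $r$ & $0,\,3$, all $a_l$, all $b_l$\\
one row $j$ & $r$ & $o$, all $a_l$, all $b_l$
\end{tabular}
\end{center}
Every port has column sum $N_1$, and the hub takes the remaining ones. We choose $N_3$ large, then $N_2$ large, and then $N_1$ large.

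Mark the entries of the spin rows of class $\alpha$ in columns $\alpha+3,\alpha+4$, and the entries of row $i$ in columns $3,b_1,\dots,b_r$. Let $\chi=\pm1$ according to the parity of the number of marked ones.

Every square outside $\cS_{\{i,j\}}$ has an even number of marked entries. Indeed, a carrier shares with a spin row or with row $i$ at most the two ends of an edge of $\mathcal G$, and such ends are marked alike. Spin rows of the same class have the same marks. Any other square outside $\cS_{\{i,j\}}$ with a marked entry has columns $\{x,x+3\}$ and one mark in each row. Consequently $H\chi=\Pi_{\{i,j\}}\chi$. The next paragraph shows that $\chi$ is not constant, so $\mu\le1$.

\emph{Removing the spokes.} Let $y$ be the configuration of all rows other than the spokes. For large $N_1$ every choice of these rows occurs, in exactly $\prod_x\binom{2N_1}{N_1-n_x(y)}$ matrices. Here $n_x(y)$ is the number of ones of $y$ in port $x$. So the law of $y$ tends to the uniform product law as $N_1\to\infty$.

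Permuting the spokes of a port commutes with $L$. Hence $L$ preserves the functions of $y$ and their orthogonal complement. On the complement its eigenvalues are at least $2N_1$, because the switches between spokes turn each fiber of $y$ into a product of Johnson graphs with gap $2N_1$. We may thus restrict to functions of $y$.

We use the following observation twice. On a fixed finite set, consider Dirichlet forms $\cE^0_N+N\cE^1_N$, where $\cE_N^0\to\cE^0$, $\cE_N^1\to\cE^1$, and the stationary laws have a positive limit. Then the lower limit of the gaps is at least the minimum of $\cE^0(f)/\Var f$ over non-constant $f$ with $\cE^1(f)=0$. This follows by taking a convergent subsequence of normalized eigenfunctions.

Regard $-L$ as a generator in which every switch has rate one. The spokes move the ones of the carriers and of row $j$ between the hub and the ports, at rate $N_1+O(1)$. Letting $N_1\to\infty$, we may therefore restrict to functions of the spin rows and row $i$. The carriers move the ones of these rows along the edges of $\mathcal G$, at averaged rate $N_2/3$. Letting $N_2\to\infty$, we may restrict further to functions of two things: the $3N_3$ \emph{spins}, which record whether the one of a spin row is marked, and the number $z\in\{0,\dots,r\}$ of marked ones in row $i$. The spins are independent uniform bits, independent of $z$. It remains to show that the resulting form has gap at least $r^2/8$ when $N_3$ is large.

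\emph{The reduced chain.} Write the form as $\cE_1+\cE_2+\cE_3$. The three parts come from switches between two spin rows, between a spin row and row $i$, and between rows $i$ and $j$.

In $\cE_1$, a spin of class $1$ is exchanged with a given spin of another class at rate $1/4$. Two equal spins of classes $0$ and $2$ flip together at rate $1/4$. On three spins, one from each class, these moves connect the four configurations of each parity. Sum the resulting path inequalities over all such triples. This shows that $C\cE_1$ dominates the form of the walk that flips each pair of spins from different classes at rate one. The eigenfunctions of that walk are the characters of $\mathbb Z_2^{3N_3}$, and its eigenvalues are twice the cut sizes of the graph $K_{N_3,N_3,N_3}$. So, with $\bar f=\E[f\mid z,\chi]$,
$$
N_3\|f-\bar f\|^2\le C\,\cE_1(f).
$$

The moves of $\cE_2$ flip one spin, change $z$ by one and preserve $\chi$. Their total rate is at most $2N_3$. Given $(z,\chi)$, each step of $z$ within $\{0,\dots,r\}$ has average rate at least $N_3/C_r$, where $C_r$ denotes constants depending only on $r$. Hence
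$$
N_3\|\bar f-\E[f\mid\chi]\|^2\le C_r\,\cE_2(\bar f)\le C_r\big(\cE_2(f)+N_3\|f-\bar f\|^2\big).
$$
For $f$ of mean zero, write $f=\beta\chi+f'$ with $f'=f-\E[f\mid\chi]$. The last two displays give $\cE_1(f)+\cE_2(f)\ge N_3\|f'\|^2/C_r$.

Finally, each of the $r^2$ squares $\{i,j\}\times\{a_l,b_{l'}\}$ flips $\chi$ when it is active. This happens with probability
$$
2\cdot\frac{r(r+2)}{(2r+2)(2r+1)}\cdot\frac{r(r+1)}{(2r+1)\,2r}\ge\frac18 .
$$
So $\cE_3(\chi)\ge r^2/4$. The total rate in $\cE_3$ is at most $r^2$, and therefore
$$
\cE_3(f)\ge\tfrac12\beta^2\cE_3(\chi)-\cE_3(f')\ge\beta^2r^2/8-2r^2\|f'\|^2 .
$$
For large $N_3$, the three forms add up to at least $(r^2/8)(\beta^2+\|f'\|^2)=(r^2/8)\Var f$.
\end{proof}

\section{Parallelism in the Curveball chain}
The \emph{$k$-Curveball chain} picks a uniform set $\kappa$ of $k\le m/2$ disjoint pairs of rows, and performs a trade on each pair. Let $T_k$ be its relaxation time. Carstens and Kleer \cite{CK} proved that $\Tcb/k\le T_k\le\Tcb$, and asked whether this can be improved for some classes of marginals. Theorem~\ref{thm:dual} shows that their lower bound always has the right order. In this section $\cF$ is arbitrary.

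\begin{theorem}\label{thm:parallel}
For $m\ge4$ and $1\le k\le m/2$,
$$
T_k\ \le\ \frac{m-2}{m-3}\cdot\frac{\Tcb}k+1\ \le\ \frac{3\,\Tcb}k .
$$
\end{theorem}
\begin{proof}
Put $L_\kappa=\sum_{e\in\kappa}\Pi_e$. The projections in this sum commute, so $\prod_{e\in\kappa}(I-\Pi_e)$ is the projection onto the kernel of $L_\kappa$. Thus $1/T_k$ is the gap of the heat-bath variant of
$$
\bar L=\E_\kappa L_\kappa=k\binom m2^{-1}H,
$$
and $\gap(\bar L)=k/\Tcb$.

Let $H_i=\sum_{e\ni i}\Pi_e$. Since $\sum_iH_i=2H$, Cauchy--Schwarz gives $\frac4mH^2\preceq\sum_iH_i^2$. Therefore
$$
\sum_{e\cap e'=\emptyset}\Pi_e\Pi_{e'}=H^2+H-\sum_iH_i^2\ \preceq\ \Big(1-\frac4m\Big)H^2+H .
$$
Two given disjoint pairs both lie in $\kappa$ with probability $k(k-1)/\big(\binom m2\binom{m-2}2\big)$. It follows that
$$
\E_\kappa L_\kappa^2\ \preceq\ \Big(1+\frac{k-1}{\binom{m-2}2}\Big)\bar L+\frac{(m-1)(m-4)}{(m-2)(m-3)}\,\bar L^2\ \preceq\ \Big(\frac{m-2}{m-3}\cdot\frac{\Tcb}k+1\Big)\bar L^2 ,
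$$
where we used $k\le m/2$ and \eqref{eq:gap}. Theorem~\ref{thm:dual} gives the first inequality.

A non-constant function of a single row is annihilated by all but $m-1$ of the $\Pi_e$. So $\mu\le m-1$ and $\Tcb\ge m/2\ge k$, which gives the second inequality.
\end{proof}

\section{Conclusion}
For binary matrices and for simple directed graphs, the ratio $\Tcb/\Tsw$ is $O(r_{\max}/n^2)$, and this order is attained. With arbitrary forbidden entries, the order $r_{\max}^2/n^2$ of \cite{CK} is attained. We have not tried to optimize the constant in Theorem~\ref{thm:main}. Our arguments concern relaxation times only, and it would be interesting to know whether the same comparison holds for mixing times in total variation. We also leave open whether Theorem~\ref{thm:main} extends to a bounded number of forbidden entries in each row and column.

\end{document}
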